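# Deriving the Matrix Khintchine Rate from a Scalar Log-Sobolev Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the law of a random vector $X$ satisfies a log-Sobolev inequality for scalar functions, and let $F$ be a Lipschitz function with values in the $d\times d$ Hermitian matrices. We prove that the expected spectral-norm deviation of $F(X)$ from its mean is $O(\sigma\sqrt{\log d}+v)$. Here $\sigma^2$ is the matrix variance proxy and $v$ is the Lipschitz constant in the Frobenius norm. No curvature bound, contractive coupling, or matrix-valued functional inequality is assumed. The factor $\sqrt{\log d}$ is optimal. This gives subgaussian matrix concentration whenever $v\lesssim\sigma\sqrt{\log d}$, and in particular for every function whose partial derivatives have bounded rank. As an application, we obtain a matrix bounded differences inequality for Ising models that satisfy a log-Sobolev inequality.

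## 1. Introduction

Paulin, Mackey, and Tropp [19] proved that a matrix-valued function with bounded differences deviates from its mean by $O(\sigma\sqrt{\log d})$. This is the rate in the noncommutative Khintchine inequality. Their proof needs a rapidly contracting coupling of the inputs, which Dobrushin's condition supplies. In the scalar theory, the usual source of subgaussian tails is a log-Sobolev inequality, which holds for many more distributions. Does it have the same consequence for matrices?

Herbst's argument does not transfer. Chen and Tropp [6] developed matrix entropy inequalities, but obtained concentration only under extra assumptions. Three other routes are available.

- A scalar Poincaré inequality gives deviations of order $\sigma\log d$ [1, 12, 13].
- The Bakry–Émery curvature condition gives the optimal order $\sigma\sqrt{\log d}$ [14, 15].
- A *complete* log-Sobolev inequality, which is a hypothesis about matrix-valued functions, also gives subgaussian bounds [10, 11]. See [8] for a recent instance. It is not known to follow from the scalar inequality with a dimension-free constant.

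Huang and Tropp [13, 14] single out the role of log-Sobolev inequalities as unresolved. For linear functions, Talagrand's majorizing measure theorem [21] settles the matter. For nonlinear functions, the best bound we know in the literature under a scalar log-Sobolev inequality is the Poincaré bound $\sigma\log d$.

Theorem 3.1 replaces this bound by $\sigma\sqrt{\log d}+v$. The parameter $v$ is the nonlinear analog of the covariance parameter of Bandeira, Boedihardjo, and van Handel [3], and it carries no dimensional factor. The theorem therefore answers the question with the optimal rate when $v\lesssim\sigma\sqrt{\log d}$. It does not give the optimal rate when $v$ is much larger; see Section 6.

### 1.1. A First Look at the Argument

Let $(X_t)$ be the stationary Langevin diffusion, let $F$ be centered, and let $u$ be a top eigenvector of $F(X_0)$. The mean of $\langle u,F(X_t)u\rangle$ starts at $\mathbb E\lambda_{\max}(F)$ and tends to zero. By time $T$, it has dropped by at most $\sigma\sqrt{T\log d}$.

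The log-Sobolev inequality forces the information that $X_t$ carries about $u$ to decay exponentially. But $u$ may carry order $d$ nats. Waiting for them to disappear takes time $T\asymp\log d$, which only recovers the old bound.

We show that constant time is enough. We split $u$ into martingale increments, each spread over about as many directions as it has nats. Once the information has fallen by a large constant factor, the cross terms between increments are negligible. A filtering argument controls the remaining terms.

Several ingredients are borrowed. The forward–backward martingale decomposition is due to Lyons and Zheng [17], and Naor et al. [18] used it for vector-valued estimates. Concave envelopes of entropy functionals go back to Witsenhausen and Wyner [22]. Observing a hidden vector through Gaussian noise is the device behind Eldan's stochastic localization [7] and Zadik's Bayesian proof of the majorizing measure theorem [23].

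### 1.2. Roadmap

Section 2 introduces the hypotheses and the diffusion. Section 3 states the main theorem and the three lemmas behind it. Sections 4 and 5 treat low-rank derivatives and Ising models, and Section 6 discusses sharpness. The main proofs occupy three appendices.

### 1.3. Notation and Preliminaries

We write $\mathbb H^d$ for the $d\times d$ Hermitian matrices, with $d\ge2$. The symbols $\|\cdot\|$, $\|\cdot\|_F$, and $|\cdot|$ denote the spectral, Frobenius, and Euclidean norms, and $\preccurlyeq$ is the semidefinite order. Shannon entropy is $\mathsf H$ and mutual information is $\mathrm I$, both in nats. The letters $C$ and $c$ denote positive universal constants.

## 2. Log-Sobolev Measures and Their Diffusions

### 2.1. The Hypotheses

**Definition 2.1 (Log-Sobolev inequality).** A probability measure $\mu$ on $\mathbb R^n$ satisfies $\mathrm{LSI}(\kappa)$ if
$$\operatorname{Ent}_\mu(f^2)\le2\kappa\int|\nabla f|^2\,d\mu\quad\text{for all smooth } f:\mathbb R^n\to\mathbb R.$$

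**Definition 2.2 (Variance parameters).** For a Lipschitz function $F:\mathbb R^n\to\mathbb H^d$, let $\sigma$ and $v$ be the least constants for which, Lebesgue almost everywhere,
$$\sum\nolimits_i(\partial_iF)^2\preccurlyeq\sigma^2\,\mathbf{Id}\quad\text{and}\quad\sum\nolimits_i\big(\operatorname{tr}[M\,\partial_iF]\big)^2\le v^2\|M\|_F^2\ \text{ for all } M\in\mathbb H^d.$$

By duality, $v$ is the Lipschitz constant of $F$ in the Frobenius norm. The function $\|F-\mathbb E_\mu F\|$ is $\sigma$-Lipschitz, so Herbst's argument [2] yields
$$\mathbb P\big\{\|F-\mathbb EF\|\ge\mathbb E\|F-\mathbb EF\|+r\big\}\le e^{-r^2/(2\kappa\sigma^2)}.\tag{2.1}$$
The problem is therefore to bound the expectation.

### 2.2. The Langevin Coupling

In this subsection, $\mu$ has a smooth positive density $e^{-\Psi}$ and satisfies $\mathrm{LSI}(1)$, and $F$ is smooth and real symmetric. Let $(X_t)_{t\ge0}$ be the stationary solution of
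$$dX_t=-\nabla\Psi(X_t)\,dt+\sqrt2\,dB_t.$$
This process is reversible.

A *label* is a finite-valued random variable that depends only on $X_0$ and on randomness independent of the process. The diffusion contracts relative entropy by the factor $e^{-2t}$ [2, Sec. 5.2]. Averaging this fact over the conditional laws of $X_0$ given a label $U$, we obtain
$$\mathrm I\big(U;(X_s)_{s\ge t}\big)=\mathrm I(U;X_t)\le e^{-2t}\,\mathrm I(U;X_0).\tag{2.2}$$

A *$(\sigma,v)$-martingale* is a process $Z_s=\sum_i\int_0^sA_i(r)\,dB^i_r$, where $B$ is a Brownian motion and the $A_i$ are progressively measurable real symmetric matrices that obey the two bounds of Definition 2.2 in place of $\partial_iF$.

Fix $0\le a<b$. Apply Itô's formula to $F$ along $(X_{a+s})$ and along the reversed process $(X_{b-s})$. The drift integrals agree, so
$$F(X_a)-F(X_b)=2^{-1/2}\big(Z^{\leftarrow}_{b-a}-Z^{\rightarrow}_{b-a}\big).$$
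Both processes on the right are $(\sigma,v)$-martingales, and $Z^\leftarrow$ is adapted to the reversed process. The forward martingale has mean zero given any label. Thus, for each vector-valued label $w$,
$$\mathbb E\langle w,(F(X_a)-F(X_b))w\rangle=2^{-1/2}\,\mathbb E\langle w,Z^\leftarrow_{b-a}w\rangle.\tag{2.3}$$

**Lemma 2.3 (Martingale bounds).** Every $(\sigma,v)$-martingale satisfies
$$\mathbb E\lambda_{\max}(Z_T)\le\sigma\sqrt{2T\log d}\quad\text{and}\quad\mathbb P\Big\{\sup_{s\le1}\|Z_s\|\ge r\Big\}\le2d\,e^{-r^2/(2\sigma^2)}.$$

*Proof.* The second derivative of $\operatorname{tr}e^Z$ in the direction $A$ is at most $\operatorname{tr}[A^2e^Z]$. This is the infinitesimal case of the mean value trace inequality [19, Lem. 3.2]. By Itô's formula, $e^{-\theta^2\sigma^2s/2}\operatorname{tr}e^{\theta Z_s}$ is a supermartingale for every real $\theta$. Apply Jensen's inequality or the maximal inequality, and optimize over $\theta$. ∎

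## 3. Concentration Inequalities for Random Matrices

### 3.1. The Main Theorem

**Theorem 3.1 (Matrix concentration under a scalar log-Sobolev inequality).** Let $X\sim\mu$, where $\mu$ satisfies $\mathrm{LSI}(\kappa)$. Let $F:\mathbb R^n\to\mathbb H^d$ be Lipschitz with parameters $\sigma$ and $v$. Then, for every $T\ge1$,
$$\mathbb E\|F(X)-\mathbb EF(X)\|\le C\sqrt\kappa\,\big(\sigma\sqrt{T\log d}+e^{-T}v\big).\tag{3.1}$$
In particular, for all $r\ge0$,
$$\mathbb P\Big\{\|F(X)-\mathbb EF(X)\|\ge C\sqrt\kappa\,\big(\sigma\sqrt{\log d}+v\big)+r\Big\}\le e^{-r^2/(2\kappa\sigma^2)}.$$
If $v\le\sigma\sqrt{\log d}$, then
$$\mathbb P\{\|F(X)-\mathbb EF(X)\|\ge r\}\le d\cdot e^{-cr^2/(\kappa\sigma^2)}.$$

The tail bounds follow from (2.1) and the case $T=1$ of (3.1). Since $v\le\sigma\sqrt d$, the choice $T\asymp\log d$ recovers the Poincaré rate $\sigma\log d$. The bound improves on that rate whenever $v/\sigma=d^{o(1)}$.

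Appendix C derives (3.1) from the next three lemmas.

### 3.2. Splitting a Random Vector into Stable Increments

**Definition 3.2 (Stability).** Let $u$ be a finite-valued random vector and $V$ a finite-valued random variable. The pair $(u,V)$ is *$\lambda$-stable* if
$$\mathbb E\big|\mathbb E[u\mid V,O]-\mathbb E[u\mid V]\big|^2\le\lambda\,\mathrm I(u;O\mid V)$$
for every random element $O$ defined jointly with $(u,V)$.

Stability depends only on the joint law of $(u,V)$. It says that moving the conditional mean has a cost in information.

**Lemma 3.3 (Stable increments).** Let $d\ge4$, and let $u$ be a finite-valued random unit vector in $\mathbb R^d$ with $\mathsf H(u)\le3d$. Using independent randomness, one can construct finite-valued variables $U_0,\dots,U_{K+1}$ with $K+1\le2d$ as follows. The variable $U_0$ is constant, each $U_{k+1}$ determines $U_k$, and $U_{K+1}$ determines $u$. Set
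$$u_k=\mathbb E[u\mid U_k]\quad\text{and}\quad w_k=u_{k+1}-u_k.$$
There are numbers $\lambda_k>0$ and $\vartheta_k\ge1/d$ with $\sum_{k=0}^K\vartheta_k\le7$ such that, for $0\le k\le K$:

1. $\mathbb E|w_k|^2\le\vartheta_k$ and $\lambda_k\,\mathrm I(u;U_{k+1})\le\vartheta_k$;
2. the pairs $(u,U_k)$ and $(w_k,U_k)$ are $\lambda_k$-stable.

**Lemma 3.4 (Cross terms).** In this setting, suppose that a random element $Y$ satisfies $\mathbb E[u\mid Y]=0$ and
$$\lambda_k\,\mathrm I(U_{k+1};Y)\le\eta\,\vartheta_k\quad\text{for every }k.$$
Let $G$ be an integrable real symmetric matrix that is a function of $Y$. Then, for every $L\ge0$,
$$\mathbb E\langle u,Gu\rangle\le\sum\nolimits_k\mathbb E\langle w_k,Gw_k\rangle+8\eta^{1/4}L+16d\,\mathbb E(\|G\|-L)_+.$$

Both lemmas are proved in Appendix A.

### 3.3. A Stable Vector Cannot Align with a Martingale

**Lemma 3.5 (Diagonal terms).** Let $Z$ be a $(\sigma,v)$-martingale in a filtration $(\mathcal F_s)_{s\le1}$ generated by $\mathcal F_0$ and the driving Brownian motion. Let $U$ be finite-valued, and let $V$ and $w\in\mathbb R^d$ be functions of $U$. Assume that $(w,V)$ is $\lambda$-stable and that
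$$|w|\le2,\qquad\mathbb E[w\mid V]=0,\qquad\mathbb E|w|^2\le\vartheta,\qquad\lambda\,\mathrm I(U;\mathcal F_1)\le\eta\,\vartheta,$$
where $\vartheta\ge1/d$ and $0<\eta\le1$. Then
$$\mathbb E\langle w,Z_1w\rangle\le\vartheta\big(11\,\eta^{1/3}L+2\,\eta^{1/2}v\big),\quad\text{where }L=\sigma\sqrt{2\log(2d^2\eta^{-1/3})}.$$

The parameter $\lambda$ does not appear in the conclusion, which allows us to sum over all the increments. The proof is in Appendix B.

## 4. Example: Functions with Low-Rank Derivatives

**Corollary 4.1.** In the setting of Theorem 3.1, suppose that each partial derivative $\partial_iF(x)$ has rank at most $r$. Then
$$\mathbb E\|F(X)-\mathbb EF(X)\|\le C\sqrt\kappa\,\sigma\sqrt{\log d\cdot\log(e+r/\log d)}.$$

*Proof.* Write $A_i=\partial_iF(x)$. The matrix $MA_i$ has rank at most $r$, so $(\operatorname{tr}MA_i)^2\le r\|MA_i\|_F^2$. Summing over $i$,
$$\sum\nolimits_i(\operatorname{tr}MA_i)^2\le r\operatorname{tr}\Big[M^2\sum\nolimits_iA_i^2\Big]\le r\sigma^2\|M\|_F^2.$$
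Hence $v\le\sigma\sqrt r$. Choose $T=\log(e+r/\log d)$ in (3.1). ∎

The rate is optimal for $r\le\log d$. For instance, consider a kernel matrix $[k_{ab}(x_a,x_b)]$ with Lipschitz entries, built from $d$ interacting particles. Each coordinate affects one row and one column, so $r\le2$. The corollary requires only a log-Sobolev inequality for the joint law of the particles.

## 5. Application: Bounded Differences for Ising Models

Consider the measure
$$\pi(s)\propto\exp\big(\tfrac12\langle s,Js\rangle+\langle h,s\rangle\big)\quad\text{on }\{\pm1\}^n,$$
where $J$ is symmetric. Let $\operatorname{Var}_j$ denote the conditional variance given all spins except the $j$th. For $H:\{\pm1\}^n\to\mathbb H^d$, let $D_jH(s)$ be the difference between the values of $H$ with the $j$th spin set to $+1$ and to $-1$.

**Corollary 5.1.** Let $S\sim\pi$. Assume that $\|J\|\le\beta$ and that
$$\operatorname{Ent}_\pi(g^2)\le\kappa\sum\nolimits_j\mathbb E_\pi\operatorname{Var}_j(g)\quad\text{for all real-valued }g.$$
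Suppose that, for all $s\in\{\pm1\}^n$ and $a\in\mathbb R^n$,
$$\sum\nolimits_j(D_jH(s))^2\preccurlyeq\sigma^2\,\mathbf{Id}\quad\text{and}\quad\Big\|\sum\nolimits_ja_jD_jH(s)\Big\|_F\le v|a|.$$
Then, with a constant that depends only on $\beta$,
$$\mathbb E\|H(S)-\mathbb EH(S)\|\le C_\beta\sqrt{1+\kappa}\,\big(\sigma\sqrt{\log d}+v\big).$$

The two-dimensional Ising model satisfies the hypothesis, uniformly in the volume, at every inverse temperature below the critical one [5]. The Dobrushin argument in [19, Sec. 6] reaches only part of this range.

*Proof.* We use a Hubbard–Stratonovich decomposition, as in [4]. Adding a multiple of the identity to $J$ does not change $\pi$, so assume that $\mathbf{Id}\preccurlyeq J\preccurlyeq b\,\mathbf{Id}$ with $b=2\beta+1$. Given $S=s$, draw $Y$ from the Gaussian law $\gamma_s$ with mean $s$ and covariance $J^{-1}$. Given $Y=y$, the spins are independent, with external field $\phi=Jy+h$.

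Put $F(y)=\mathbb E[H(S)\mid Y=y]$. For independent inputs, the bound on $\sum_j(D_jH)^2$ implies a matrix bounded differences inequality [19, Rem. 4.2; 20]. Applied conditionally on $Y$, it gives
$$\mathbb E\|H(S)-F(Y)\|\le C\sigma\sqrt{\log d}.$$

Next,
$$\partial F/\partial\phi_j=\tfrac12(1-\tanh^2\phi_j)\,\mathbb E[D_jH(S)\mid Y=y].$$
By convexity and the chain rule, $F$ has parameters at most $b\sigma/2$ and $bv/2$.

It remains to prove a log-Sobolev inequality for $Y$. Given $f$, set $g(s)=\|f\|_{L^2(\gamma_s)}$. The Gaussian log-Sobolev inequality yields
$$\operatorname{Ent}(f(Y)^2)\le2\,\mathbb E|\nabla f(Y)|^2+\operatorname{Ent}_\pi(g^2).$$
Let $s$ and $s'$ differ only in coordinate $j$. For every point $z$ on the segment between them, the densities satisfy $\gamma_z\le e^{b/2}(\gamma_s+\gamma_{s'})$. Integrating along the segment gives
$$(g(s)-g(s'))^2\le4e^{b/2}\int(\partial_jf)^2\,d(\gamma_s+\gamma_{s'}).$$
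The weight of the edge $\{s,s'\}$ in $\mathbb E_\pi\operatorname{Var}_j(g)$ is at most $\min\{\pi(s),\pi(s')\}$. Therefore
$$\operatorname{Ent}_\pi(g^2)\le4\kappa e^{b/2}\,\mathbb E|\nabla f(Y)|^2.$$
So $Y$ satisfies $\mathrm{LSI}(1+2\kappa e^{b/2})$. Apply Theorem 3.1 to $F(Y)$. ∎

## 6. Complements

### 6.1. Sharpness

Let $F(x)=\operatorname{diag}(x_1,\dots,x_d)$, so that $\sigma=v=1$. For standard Gaussian inputs, $\mathbb E\|F\|\asymp\sqrt{\log d}$. The dimensional factor in Theorem 3.1 is therefore necessary.

For independent two-sided exponential inputs, a Poincaré inequality holds, but $\mathbb E\|F\|\asymp\log d$. The log-Sobolev hypothesis cannot be weakened to a Poincaré inequality, even when the derivatives have rank one.

### 6.2. What Remains Open

We do not know whether $v$ can be removed from Theorem 3.1. It enters the proof only through estimate (B.5). The case left open includes functions whose derivatives have large rank and a flat spectrum, such as sums of operators that act on different tensor factors.

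**Conjecture 6.1.** Under $\mathrm{LSI}(\kappa)$, every Lipschitz function satisfies $\mathbb E\|F-\mathbb EF\|\le C\sqrt\kappa\,\sigma\sqrt{\log d}$.

Our argument also uses continuous paths. It does not cover general jump processes under a modified log-Sobolev inequality.

## Appendix A. Stable Increments and Cross Terms

### A.1. Proof of Lemma 3.3

For a law $\nu$ on the support of $u$, let $m(\nu)$ be its mean, and define
$$\varphi_\lambda(\nu)=|m(\nu)|^2+\lambda\,\mathsf H(\nu).$$
Any representation of $\nu$ as a mixture $\int\nu_o\,P(do)$ satisfies
$$\int\varphi_\lambda(\nu_o)\,P(do)-\varphi_\lambda(\nu)=\int|m(\nu_o)-m(\nu)|^2\,P(do)-\lambda\,\mathrm I,\tag{A.1}$$
where $\mathrm I$ is the information between $o$ and a draw from $\nu_o$.

By compactness and Carathéodory's theorem, a finite mixture maximizes (A.1). The maximum is nonnegative, since the trivial mixture gives zero. No component of a maximizer can be split so that (A.1) is positive, because that would increase the maximum.

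Set $\lambda_k=2^{1-k}$, and let $K$ be the least integer with $3d\,\lambda_K\le1$. For $d\ge4$, we have $K+1\le2d$. With $U_0$ constant, the pair $(u,U_0)$ is $2$-stable, because Pinsker's inequality gives
$$|m(\nu')-m(\nu)|^2\le\|\nu'-\nu\|_1^2\le2\operatorname{KL}(\nu'\|\nu).$$

For $k<K$, split the conditional law of $u$ given $U_k$ by a maximizer with $\lambda=\lambda_{k+1}$. Draw the index of the component from its conditional law given $(u,U_k)$, and append it to $U_k$ to form $U_{k+1}$. Write $\theta_k=\mathbb E|w_k|^2$. By the two properties of a maximizer, $(u,U_{k+1})$ is $\lambda_{k+1}$-stable and
$$\lambda_{k+1}\,\mathrm I(u;U_{k+1}\mid U_k)\le\theta_k.$$
Finally, set $U_{K+1}=(U_K,u)$.

For $k<K$, the chain rule gives
$$\lambda_k\,\mathrm I(u;U_{k+1})\le2\sum\nolimits_{j\le k}2^{j-k}\theta_j.$$
Let $\vartheta_k$ be the right-hand side plus $1/d$, and let $\vartheta_K=1$. Item 1 follows, using $\lambda_K\mathsf H(u)\le1$ at the last level. Orthogonality of martingale increments gives $\sum_k\theta_k\le1$, so $\sum_k\vartheta_k\le4+K/d+1\le7$.

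To see that $(w_k,U_k)$ is stable, fix $O$. Draw $u'$ from the law of $u$ given $(w_k,U_k)$, conditionally independently of $O$. Then $(u',U_k)$ has the law of $(u,U_k)$. Moreover,
$$\mathbb E[u'\mid U_k,O]-u_k=\mathbb E[w_k\mid U_k,O]\quad\text{and}\quad\mathrm I(u';O\mid U_k)\le\mathrm I(w_k;O\mid U_k).$$
The stability of $(u,U_k)$ completes the proof. ∎

### A.2. Proof of Lemma 3.4

Define $\tilde u_k=\mathbb E[u\mid U_k,Y]$ and $\tilde w_k=\tilde u_{k+1}-\tilde u_k$. We have $u_0=\tilde u_0=0$ and $u_{K+1}=\tilde u_{K+1}=u$. Since $G$ is a function of $Y$,
$$\mathbb E\langle u,Gu\rangle=\sum\nolimits_k\mathbb E\langle\tilde w_k,G\tilde w_k\rangle\quad\text{and}\quad\sum\nolimits_k\mathbb E|\tilde w_k|^2=\sum\nolimits_k\mathbb E|w_k|^2=1.\tag{A.2}$$

We compare the two families of increments. Put $b_k=\tilde u_k-u_k$. The vector $w_k$ is a function of $U_{k+1}$, so
$$\mathbb E\langle\tilde w_k,w_k\rangle=\mathbb E\langle u-\tilde u_k,w_k\rangle=\mathbb E|w_k|^2-\mathbb E\langle b_k,w_k\rangle.$$
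Together with (A.2), this identity gives
$$\sum\nolimits_k\mathbb E|\tilde w_k-w_k|^2=2\sum\nolimits_k\mathbb E\langle b_k,w_k\rangle.$$

Draw $u'$ from the law of $u$ given $(U_k,Y)$, conditionally independently of $U_{k+1}$. The pair $(u',U_k)$ is $\lambda_k$-stable, and $\mathbb E[u'\mid U_{k+1}]-u_k=\mathbb E[b_k\mid U_{k+1}]$. By stability and data processing,
$$\mathbb E\big|\mathbb E[b_k\mid U_{k+1}]\big|^2\le\lambda_k\,\mathrm I(u';U_{k+1}\mid U_k)\le\lambda_k\,\mathrm I(Y;U_{k+1}\mid U_k)\le\eta\,\vartheta_k.$$
Cauchy–Schwarz yields $\mathbb E\langle b_k,w_k\rangle\le\sqrt\eta\,\vartheta_k$. Therefore
$$\sum\nolimits_k\mathbb E|\tilde w_k-w_k|^2\le14\sqrt\eta.$$

Both $\tilde w_k$ and $w_k$ have length at most $2$, so
$$\langle\tilde w_k,G\tilde w_k\rangle-\langle w_k,Gw_k\rangle\le L\,|\tilde w_k-w_k|\,|\tilde w_k+w_k|+8(\|G\|-L)_+.$$
Take expectations and sum over the at most $2d$ indices. Apply Cauchy–Schwarz, with $\sum_k\mathbb E|\tilde w_k+w_k|^2\le4$, to finish. ∎

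## Appendix B. Proof of Lemma 3.5

### B.1. Entropy and Innovations

We use the following standard facts [9; 16, Ch. 7]. Let $O$ be a continuous vector process on $[0,1]$ that starts at zero. Let $(\mathcal G_s)$ be generated by a $\sigma$-field $\mathcal G_0$ and by $O$. Write $D$ for the expected relative entropy of the law of $O$ given $\mathcal G_0$ with respect to Wiener measure.

- If $D<\infty$, there is a $\mathcal G$-progressive drift $\hat h$ such that the *innovation* $O-\int\hat h\,ds$ is a $\mathcal G$-Brownian motion and $D=\frac12\mathbb E\int|\hat h|^2ds$. Every $\mathcal G$-martingale is then continuous.
- Suppose that $dO=h\,ds+dW$, where $W$ is Brownian in a larger filtration, $h$ is adapted to it, and $\mathbb E\int|h|^2ds<\infty$. Then $D<\infty$ and $\hat h_s=\mathbb E[h_s\mid\mathcal G_s]$.

Suppose in addition that $U$ is known at time zero in the larger filtration and that $h$ is adapted to $\mathcal G_s\vee\sigma(U)$. Apply these facts to $\mathcal G_0\vee\sigma(U)$ and to $\mathcal G_0$, and subtract. The result is
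$$\mathrm I(U;O\mid\mathcal G_0)=\tfrac12\,\mathbb E\int|h-\hat h|^2\,ds.\tag{B.1}$$
All time integrals in this appendix run over $[0,1]$.

### B.2. The Observer

Assume that $\sigma>0$, and set $\epsilon=\eta^{1/3}$. Note that $L\ge2\sigma$. Integrating the tail bound in Lemma 2.3 shows that every $(\sigma,v)$-martingale satisfies
$$\mathbb E\Big(\sup_{s\le1}\|Z_s\|-L\Big)_+\le\frac{2d\sigma^2}{L}\,e^{-L^2/(2\sigma^2)}\le\frac{\epsilon\vartheta L}{4}.\tag{B.2}$$

Write $Z_s=\sum_i\int_0^sA_i\,dB^i$. In the filtration $\mathcal F_s\vee\sigma(U)$, the process $B$ acquires a drift $\alpha$, and
$$\mathrm I(U;\mathcal F_0)+\tfrac12\,\mathbb E\int|\alpha|^2\,ds=\mathrm I(U;\mathcal F_1)\le\eta\vartheta/\lambda.\tag{B.3}$$
Put $\xi_i(s)=\langle w,A_i(s)w\rangle$. The quantity that we need to bound is
$$\mathbb E\langle w,Z_1w\rangle=\mathbb E\int\langle\xi,\alpha\rangle\,ds.$$

Using independent Brownian motions $W^1$ and $W^2$, introduce two observation processes:
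$$dO^1=p\,\xi\,ds+dW^1\quad\text{and}\quad dO^2=q\,w\,ds+dW^2,\qquad\text{where }p=\frac{\epsilon}{2\lambda L},\quad q=\sqrt{\frac\epsilon\lambda}.$$
Let $(\mathcal G_s)$ be generated by $\mathcal G_0=\mathcal F_0\vee\sigma(V)$ and by $O=(B,O^1,O^2)$. Write $\bar W^1$ and $\bar W^2$ for the innovations of $O^1$ and $O^2$.

Let $m_s$ and $\Sigma_s$ be the conditional mean and covariance of $w$ given $\mathcal G_s$. The conditional mean of $\xi_i(s)$ is
$$\hat\xi_i(s)=\operatorname{tr}[\Sigma_sA_i(s)]+\langle m_s,A_i(s)m_s\rangle.$$

### B.3. Three Estimates for the Filter

**The residual.** Set $R=\mathbb E\int|\xi-\hat\xi|^2ds$. The process $\bar Z=\sum_i\int A_i\,d\bar W^1_i$ is a $(\sigma,v)$-martingale in $(\mathcal G_s)$. Since $d\bar W^1=dW^1+p(\xi-\hat\xi)\,ds$,
$$\mathbb E\langle w,\bar Z_1w\rangle=p\,\mathbb E\int\langle\xi,\xi-\hat\xi\rangle\,ds=pR.$$
By (B.2) and $|w|\le2$, the left-hand side is at most $\vartheta L+\epsilon\vartheta L\le2\vartheta L$. Thus
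$$p^2R\le\epsilon\vartheta/\lambda\quad\text{and}\quad R\le4\lambda\vartheta L^2/\epsilon.$$

**The conditional mean.** Combine (B.1) and (B.3) with the last display:
$$\mathrm I(U;\mathcal G_1\mid V)\le\mathrm I(U;\mathcal F_0)+\tfrac12\,\mathbb E\int|\alpha|^2\,ds+\tfrac12p^2R+\tfrac12q^2\vartheta\le2\epsilon\vartheta/\lambda.$$
The stability of $(w,V)$ now gives
$$\mathbb E|m_1|^2\le2\epsilon\vartheta.$$

**The conditional covariance.** Set $N=\int\Sigma_s\,d\bar W^2_s$ and $Q=\mathbb E\int\|\Sigma_s\|_F^2\,ds$, so that $\mathbb E|N|^2=Q$. Since $d\bar W^2=dW^2+q(w-m)\,ds$,
$$qQ=\mathbb E\langle w,N\rangle=\mathbb E\langle m_1,N\rangle\le\big(Q\,\mathbb E|m_1|^2\big)^{1/2}.$$
Hence $Q\le2\lambda\vartheta$.

### B.4. Completing the Proof

Split $\xi$ into three parts:
$$\xi_i=(\xi_i-\hat\xi_i)+\operatorname{tr}[\Sigma A_i]+\langle m,A_im\rangle.$$
By (B.3), we have $\mathbb E\int|\alpha|^2ds\le2\eta\vartheta/\lambda$. Cauchy–Schwarz controls the first two parts:
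$$\mathbb E\int\langle\xi-\hat\xi,\alpha\rangle\,ds\le(2\eta\vartheta R/\lambda)^{1/2}\le3\epsilon\vartheta L,\tag{B.4}$$
$$\mathbb E\int\sum\nolimits_i\operatorname{tr}[\Sigma A_i]\,\alpha_i\,ds\le(2\eta\vartheta v^2Q/\lambda)^{1/2}\le2\sqrt\eta\,\vartheta v.\tag{B.5}$$

The third part contributes $\mathbb E\int\langle m,dZ\,m\rangle$. In the filtration $(\mathcal G_s)$, the process $m$ is a bounded continuous martingale and $Z$ is a continuous semimartingale. Itô's formula gives
$$\mathbb E\int\langle m,dZ\,m\rangle=\mathbb E\langle m_1,Z_1m_1\rangle-\mathbb E\int\langle dm,Z\,dm\rangle-2\,\mathbb E\int\langle dm,dZ\,m\rangle,$$
where the last two integrals are covariation terms. Let $[m]$ be the total quadratic variation of $m$, so that $\mathbb E[m]_1\le\mathbb E|m_1|^2$. Let $\zeta_s=\sup_{r\le s}(\|Z_r\|-L)_+$, which is continuous, increasing, and adapted.

- The first term is at most $L\,\mathbb E|m_1|^2+4\,\mathbb E\zeta_1$.
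- The second term has magnitude at most $L\,\mathbb E[m]_1+\mathbb E\int\zeta\,d[m]$. We have
$$\mathbb E\int\zeta\,d[m]=\mathbb E\int\mathbb E\big[[m]_1-[m]_s\mid\mathcal G_s\big]\,d\zeta_s\le4\,\mathbb E\zeta_1.$$
- The vector process $\int dZ\,m$ has quadratic variation at most $\sigma^2\int|m|^2ds$. By the Kunita–Watanabe inequality, the third term has magnitude at most $2\sigma\,\mathbb E|m_1|^2\le L\,\mathbb E|m_1|^2$.

By (B.2), the total is at most
$$3L\,\mathbb E|m_1|^2+8\,\mathbb E\zeta_1\le8\epsilon\vartheta L.$$
Add (B.4) and (B.5) to reach the result. ∎

## Appendix C. Proof of Theorem 3.1

### C.1. Reductions

Convolving $\mu$ with a Gaussian of variance $\delta$ produces a smooth positive density, and it raises $\kappa$ by at most $\delta$. Mollifying $F$ does not increase $\sigma$ or $v$, by convexity. Since $F$ is Lipschitz, we may pass to the limit in both approximations. After rescaling, we may assume that $\kappa=1$ and $\mathbb E_\mu F=0$.

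Replace $F$ by $\widehat F\oplus(-\widehat F)$, where $\widehat F$ is its real $2d\times2d$ representation. This step preserves $\sigma$ and the norm, doubles $v$, and multiplies the dimension by four. We may therefore assume that $F$ is real symmetric, that $d\ge4$, and that $\lambda_{\max}(F)=\|F\|$. After adjusting $C$, it suffices to treat $T\ge7$.

Write $M=\mathbb E\|F(X_0)\|$, which is finite.

### C.2. The Test Vector

Take a $\frac14$-net of the unit sphere with at most $9^d$ points. Choose a point of the net that maximizes the quadratic form of $F(X_0)$, and multiply it by an independent random sign. The resulting label $u$ satisfies
$$\mathsf H(u)\le3d,\qquad\mathbb E[u\mid X_t]=0,\qquad\mathbb E\langle u,F(X_0)u\rangle\ge M/2.$$
By (2.3) and Lemma 2.3,
$$M/2\le\sigma\sqrt{T\log d}+\mathbb E\langle u,F(X_T)u\rangle.\tag{C.1}$$

Apply Lemma 3.3 to $u$. Each $U_{k+1}$ is a label, and $\mathrm I(U_{k+1};X_0)\le\mathrm I(U_{k+1};u)$ by data processing. Hence (2.2) gives
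$$\lambda_k\,\mathrm I\big(U_{k+1};(X_s)_{s\ge t}\big)\le e^{-2t}\vartheta_k\quad\text{for all }t\ge0.\tag{C.2}$$

### C.3. The Cross Terms

Define $\Delta_k(t)=\mathbb E\langle w_k,F(X_t)w_k\rangle$. Invoke Lemma 3.4 with
$$Y=X_T,\qquad G=F(X_T),\qquad\eta=e^{-2T},\qquad L=M+\sigma\sqrt{2\log d}.$$
Integrating (2.1) gives $\mathbb E(\|G\|-L)_+\le\sigma/d$. Since $T\ge7$, we have $8\eta^{1/4}\le1/4$. Consequently,
$$\mathbb E\langle u,F(X_T)u\rangle\le\sum\nolimits_k\Delta_k(T)+M/4+C\sigma\sqrt{\log d}.\tag{C.3}$$

### C.4. The Diagonal Terms

Fix $t\ge T$, and apply (2.3) on the interval $[t,t+1]$. The filtration of the reversed process is generated by $X_{t+1}$ and its driving Brownian motion. By Lemma 3.3 and (C.2), the hypotheses of Lemma 3.5 hold with
$$(U,V,w)=(U_{k+1},U_k,w_k),\qquad\lambda=\lambda_k,\qquad\vartheta=\vartheta_k,\qquad\eta=e^{-2t}.$$
Therefore
$$\Delta_k(t)-\Delta_k(t+1)\le C\vartheta_k\Big(e^{-2t/3}\sigma\sqrt{\log d+t}+e^{-t}v\Big).$$

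Ergodicity implies that $\Delta_k(t)\to0$ as $t\to\infty$. Sum over $t=T,T+1,\dots$ and then over $k$, using $\sum_k\vartheta_k\le7$:
$$\sum\nolimits_k\Delta_k(T)\le C\big(\sigma\sqrt{\log d}+e^{-T}v\big).$$
Combine this estimate with (C.1) and (C.3) to obtain
$$M/2\le M/4+C\big(\sigma\sqrt{T\log d}+e^{-T}v\big).$$
Solving for $M$ proves (3.1). ∎
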